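# Length-Constrained Vertex-Capacitated Flow Shortcuts without Expander Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haeupler, Long, Saranurak and Wang proved that every undirected vertex-capacitated graph has a *length-constrained flow shortcut*. This is a sparse augmentation in which every multi-commodity flow can be rerouted over paths with few edges, while length and congestion are approximately preserved. Their proof develops length-constrained expander decompositions for directed and vertex-capacitated graphs, proves flow-cut theorems for them, and builds an expander hierarchy.

We give a short, self-contained proof that needs none of these steps. We put a price on each vertex and edge by minimizing one explicit function. The first-order condition at the minimum supplies all the routing that the shortcut requires. The only outside tool is linear programming duality. The proof matches or improves every parameter, and the length slack drops from $O(1/\epsilon^3)$ to $O(1/\epsilon^2)$.

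## 1 Introduction

A hopset [Coh00] augments a graph so that distances are approximated by paths with few edges. Flow shortcuts ask the same of multi-commodity flows, so they must control congestion as well as length.

**Length-Constrained Flow Shortcuts.** Haeupler, Hershkowitz, Li, Roeyskoe and Saranurak [HHL+24] introduced these objects for edge-capacitated graphs and used them in fast multi-commodity flow algorithms. Their construction rests on the length-constrained (LC) expanders of [HRG22]. We use the formulation of [HLSW25]; Section 2 fixes the terminology.

**Definition 1.1 (LC-Flow Shortcut).** Let $E'$ be a set of edges added to $G=(V,E)$, possibly together with new vertices, and let $G'=G\cup E'$. Then $E'$ is a *$t$-step LC-flow shortcut with length slack $\lambda$ and congestion slack $\kappa$* if the following hold for every demand $D$ on $V$ and every $h$.

- *(Forward Mapping)* If $G$ routes $D$ with congestion $1$ and length $h$, then $G'$ routes $D$ with congestion $1$, length $\lambda h$ and $t$ steps.
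- *(Backward Mapping)* If $G'$ routes $D$ with congestion $1$ and length $h$, then $G$ routes $D$ with congestion $\kappa$ and length $h$.

**Vertex Capacities.** The main technical result of Haeupler, Long, Saranurak and Wang [HLSW25, Theorem 5.2] is that such shortcuts also exist when vertices have capacities and lengths. Two later papers are closely related. Haeupler, Jiang, Long, Saranurak and Wang [HJL+25] construct shortcuts in parallel, with length slack close to $1$ and $n^{o(1)}$ steps, again from an LC-expander hierarchy. Bodwin, Haeupler, Hershkowitz and Tan [BHHT26] simplify one ingredient of this approach, the existence of LC-expander decompositions, for edge capacities. To our knowledge, every previous proof of the shortcut theorem goes through an expander hierarchy.

### 1.1 Our Results

Definition 1.1 mentions neither cuts nor expanders, which raises a question:

> *Can flow shortcuts be constructed directly, without the theory of length-constrained expanders?*

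We show that they can.

**Theorem 1.2.** *Let $G$ be an undirected vertex-capacitated graph on $n$ vertices, and let $k\ge1$ be an integer. Then $G$ has a $2^{O(k)}$-step LC-flow shortcut $E'$ with length slack $20k^2$, congestion slack $O(k^3n^{3/k}\log n)$ and size $|E'|=O(kn^{1+1/k}\log n)$.*

The theorem of [HLSW25] has a parameter $\epsilon\le 1$ with $\epsilon=\Omega(1/\log n)$. Taking $k=\lceil 1/\epsilon\rceil=O(\log n)$ recovers it over this whole range.

| | steps | length slack | congestion slack | size |
|---|---|---|---|---|
| [HLSW25] | $2^{O(1/\epsilon)}$ | $O(1/\epsilon^3)$ | $O(n^{O(\epsilon)}\log^3 n/\epsilon^2)$ | $O(n^{1+O(\epsilon)}\log n/\epsilon^2)$ |
| Theorem 1.2 | $2^{O(1/\epsilon)}$ | $O(1/\epsilon^2)$ | $O(n^{3\epsilon}\log^2 n/\epsilon^2)$ | $O(n^{1+\epsilon}\log n/\epsilon)$ |

Both theorems are existence statements, and we make no claim about running time. The decomposition theorems of [HLSW25] are of independent interest. We neither use nor reprove them.

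### 1.2 Our Techniques

**Previous Approach: From Sparse Cuts to Flows.** The shortcut of [HLSW25] is a union of stars, and most of the work goes into showing that $G$ can simulate them. This takes four stages:

1. Remove sparse moving cuts one at a time, and bound their total size by comparing their witness demands with an exponential demand.
2. Convert the absence of sparse cuts into a routing, by rounding the dual of a flow LP.
3. Transfer both results from directed graphs to vertex-capacitated graphs.
4. Iterate the decomposition at every length scale to obtain a hierarchy.

**Our Approach: One Minimization.** We replace all four stages by Lemma 3.1. Give each vertex and edge a price, and let prices contribute to distances. We minimize a potential that charges each vertex for its incident prices, weighted by a smoothed logarithm of the size of its neighborhood.

At the minimum, no increase in prices lowers the potential. Written as a derivative, this statement is exactly the dual condition for a certain demand to be routable. So we obtain the flow without finding or rounding any cut. The same price function, read at $O(k)$ orders of magnitude, takes the place of the hierarchy.

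**Ideas from Earlier Work.** Placing stars on a neighborhood cover follows [HHL+24, HLSW25]. Exponential distance weights, and a potential summing their logarithms, come from [HRG22, HLSW25], where they bound a sequence of cuts. Node weights that grow with the cut appear in linked decompositions [HLSW25, Appendix A.3]. Our metrics are mixture metrics in the spirit of [HHZ21]. Our forward mapping is the top-down recursion of [HLSW25], phrased with a random offset. The new step is to minimize a single potential over all scales at once and read the flow off its optimality condition.

## 2 Preliminaries

Throughout, $n\ge2$ and $q=n^{1/k}$.

**Vertex-Capacitated Graphs.** The *elements* of $G$ are the members of $X=V\cup E$. As in [HLSW25], each element $x$ has a length $\ell(x)$ and a capacity $u(x)$, both positive integers at most $N=\mathrm{poly}(n)$. Also as there, elements added by the shortcut may have non-integral capacities. Let $U=\sum_{x\in X}u(x)=\mathrm{poly}(n)$.

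Paths are simple, and we identify a path with the set of its vertices and edges. For a function $f$ on elements and a set $P$, we write $f(P)=\sum_{x\in P}f(x)$. Let $X_v$ consist of the vertex $v$ and its incident edges. For $y:X\to\mathbb R_{\ge0}$, put
$$|y|=\sum_{x\in X}u(x)y(x),\qquad \deg_y(v)=\sum_{x\in X_v}u(x)y(x).$$
Every element lies in one or two of the sets $X_v$, so
$$|y|\le\sum_{v}\deg_y(v)\le2|y|.\tag{1}$$

**Multicommodity Flows.** A flow $F$ assigns a value $F_P\ge0$ to each path $P$ with distinct endpoints. It *routes* the demand $D$ if its $(v,z)$-paths have total value $D(v,z)$ for all $v\ne z$. Its load on $x$ is $F(x)=\sum_{P\ni x}F_P$, and its *congestion* is $\max_xF(x)/u(x)$. It is *feasible* if the congestion is at most $1$. Its *length* and its number of *steps* are the largest length and the largest number of edges of a path with positive value.

**Lemma 2.1 (Duality).** *Consider finitely many commodities $j$, each with an amount $D_j\ge0$ and a nonempty set $\mathcal Q_j$ of allowed paths. Suppose that*
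$$\sum_jD_j\min_{Q\in\mathcal Q_j}y(Q)\le K|y|\qquad\text{for all }y:X\to\mathbb R_{\ge0}.$$
*Then all commodities can be routed simultaneously on allowed paths with congestion at most $K$.*

*Proof.* The least congestion of such a routing $F$ is $\min_F\max_{y\ge0,\,|y|=1}\sum_xy(x)F(x)$. By LP duality, the minimum and maximum can be exchanged. For fixed $y$, the minimum over $F$ is the left side above. ∎

**Neighborhood Covers.** We need only the most basic ball-growing cover (see [AP90]). Metrics may take the value $\infty$.

**Lemma 2.2.** *For every metric $d$ on $V$, there is a family of clusters $S\subseteq V$ with centers $c_S\in V$ such that*

1. *$d(v,c_S)\le1$ for all $v\in S$;*
2. *any two vertices at distance at most $1/k$ lie in a common cluster;*
3. *$\sum_S|S|\le qn$.*

*Proof.* Start with $R=V$. While $R\neq\emptyset$, pick $c\in R$ and let $B_j=\{v\in R:d(c,v)\le j/k\}$. Since $|B_0|\ge1$ and $|B_k|\le q^k$, some $0\le j<k$ satisfies $|B_{j+1}|\le q|B_j|$. Output $B_{j+1}$ with center $c$, and delete $B_j$ from $R$.

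Property 1 is immediate. For Property 2, the first round that deletes one of the two vertices outputs both. Property 3 holds because the deleted sets are disjoint. ∎

## 3 Prices and the Exponential Demand

Let $L=\lceil\log_q(4U)\rceil=O(k)$. A *scale* is a pair $\sigma=(h,b)$, where $h\in[1,4nN]$ is a power of two and $b\in\{1,q,\dots,q^{L-1}\}$. The set $\Sigma$ of scales has size $O(k\log n)$.

A *price function* is a map $p:X\to[1,\infty)$. Scale $\sigma=(h,b)$ will serve paths of length at most $h$ and price at most $qb$, so we weight each element by
$$w_\sigma(x)=\frac1{2k}\left(\frac{\ell(x)}h+\frac{p(x)}{qb}\right).$$
Let $d_\sigma(v,v)=0$. For $v\ne z$, let $d_\sigma(v,z)$ be the least weight $w_\sigma(Q)$ of a $(v,z)$-path $Q$. This is a metric on $V$. With the convention $q^{-\infty}=0$, define
$$Z_\sigma(v)=\sum_{z\in V}q^{-d_\sigma(v,z)},\qquad \mu_\sigma(v,z)=\frac{q^{-d_\sigma(v,z)}}{Z_\sigma(v)},\qquad A_\sigma(v)=\frac{2\deg_p(v)}{b}.$$
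All three depend on $p$. Note that $\mu_\sigma(v,\cdot)$ is a probability distribution on $V$.

The *exponential demand* of $p$ has a commodity $(\sigma,v,z)$ for each scale $\sigma$ and each ordered pair $v\neq z$ in the same component of $G$. Its amount is $A_\sigma(v)\mu_\sigma(v,z)$, and its allowed paths are the $w_\sigma$-shortest $(v,z)$-paths.

**Lemma 3.1.** *There is a price function $p$ with $|p|\le4U$ whose exponential demand can be routed on allowed paths with congestion at most $K=16k^2q|\Sigma|$.*

*Proof.* Consider the continuous function
$$\Phi(p)=\sum_{\sigma\in\Sigma}\sum_{v\in V}\deg_p(v)\,\log_q\!\big(nZ_\sigma(v)\big).$$
Since $1\le Z_\sigma(v)\le n$, each logarithm lies in $[k,2k]$. By (1),
$$k|\Sigma|\,|p|\le\Phi(p)\le4k|\Sigma|\,|p|.$$
Thus $\Phi$ has compact sublevel sets in $[1,\infty)^X$ and attains its minimum at some $p$. Comparing with the all-ones function gives $k|\Sigma||p|\le\Phi(p)\le\Phi(\mathbf 1)\le4k|\Sigma|U$. Hence $|p|\le4U$.

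Fix $y:X\to\mathbb R_{\ge0}$. We replace $p$ by $p+\tau y$ and take right derivatives at $\tau=0$. For a commodity $(\sigma,v,z)$, let $y_\sigma(v,z)$ be the least value of $y(Q)$ over its allowed paths $Q$ at $\tau=0$.

The distance $d_\sigma(v,z)$ is a minimum of finitely many affine functions of $\tau$, one for each path. Its right derivative is the least slope among those that attain the minimum, namely $y_\sigma(v,z)/(2kqb)$. The remaining distances are constantly $0$ or $\infty$, and we omit them from the sums below. By the chain rule, $\log_q(nZ_\sigma(v))$ has right derivative
$$-\sum_z\mu_\sigma(v,z)\,\frac{y_\sigma(v,z)}{2kqb}.$$
Since $p$ is a minimizer, the right derivative of $\Phi$ is nonnegative:
$$0\le\sum_{\sigma,v}\deg_y(v)\log_q\!\big(nZ_\sigma(v)\big)-\frac1{4kq}\sum_{\sigma,v,z}A_\sigma(v)\,\mu_\sigma(v,z)\,y_\sigma(v,z).$$
By (1), the first sum is at most $4k|\Sigma||y|$. Therefore
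$$\sum_{\sigma,v,z}A_\sigma(v)\,\mu_\sigma(v,z)\,y_\sigma(v,z)\le K|y|.$$
This holds for every $y\ge0$, so Lemma 2.1 gives the routing. ∎

## 4 Length-Constrained Vertex-Capacitated Flow Shortcuts

We now prove Theorem 1.2. Fix the price function $p$ of Lemma 3.1, and let $F^*$ be the routing it provides.

### 4.1 The Construction

For each scale $\sigma=(h,b)$, add the following to $G$.

1. For each $v\in V$, add a new vertex $v_\sigma$, called a *port*, and the edge $\{v,v_\sigma\}$. The port has capacity $A_\sigma(v)$.
2. Apply Lemma 2.2 to $d_\sigma$. For each cluster $S$, add a new vertex $r_S$. For each $v\in S$, add a *star edge* $\{v_\sigma,r_S\}$ of length $4k^2h$.

Every length not specified above is $1$, and every capacity not specified is $U$. A port limits the total flow that its vertex exchanges with all stars of one scale. This is why we need no bound on the number of clusters containing a vertex.

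Let $E'$ be the set of new edges and $G'=G\cup E'$. Then
$$|E'|\le|\Sigma|(n+qn)=O(kn^{1+1/k}\log n).$$
Theorem 1.2 follows from this bound and the next two lemmas.

**Lemma 4.1 (Forward Mapping).** *Let $F$ be a feasible flow in $G$. Its demand has a feasible routing in $G'$ with at most $20k^2$ times the length of $F$ and at most $6\cdot2^L=2^{O(k)}$ steps.*

**Lemma 4.2 (Backward Mapping).** *Let $F'$ be a feasible flow in $G'$ whose paths have their endpoints in $V$. Its demand has a routing in $G$ with at most the length of $F'$ and congestion at most $1+4q^2K=O(k^3n^{3/k}\log n)$.*

### 4.2 Forward Mapping: Proof of Lemma 4.1

We reroute each path separately, by jumping over a random middle part and recursing on both ends.

**Claim 4.3.** *Let $0\le i\le L$, and let $P$ be a path in $G$ with $p(P)\le q^i$. There is a random path $P'$ in $G'$ with the same endpoints as $P$ such that:*

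- *(a) $P'$ always has at most $6(2^i-1)$ edges, $\ell(P')\le20k^2\ell(P)$, and $P'\cap X\subseteq P$.*
- *(b) For every $v\in V$ and every scale $\sigma=(h,b)$, we have $\Pr[v_\sigma\in P']\le2p(P\cap X_v)/b$. This probability is $0$ if $b\ge q^i$.*

*Proof.* We use induction on $i$. If $i=0$, then $P$ is a single vertex because prices are at least $1$, and we take $P'=P$. Let $i\ge1$ and $\beta=q^{i-1}$. If $p(P)\le\beta$, the induction hypothesis applies directly. So assume $p(P)>\beta$.

*Step 1: Choose the middle.* Tile $[0,p(P)]$ with consecutive intervals, one for each element of $P$ in order, each as long as the price of its element. Draw $\theta$ uniformly from $[0,\beta]$. Let $x_1$ and $x_2$ be the elements whose intervals contain $\theta$ and $\theta+p(P)-\beta$, respectively. They are almost surely unique, and $x_2$ does not precede $x_1$.

Let $M$ be the smallest subpath of $P$ containing $x_1$ and $x_2$, and let $s$ and $t$ be its first and last vertex. Then $x_1\in X_s$ and $x_2\in X_t$. A given element $x\in P$ equals $x_1$ with probability at most $p(x)/\beta$, and likewise for $x_2$. Hence, for every vertex $v$,
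$$\Pr\big[v\in\{s,t\}\big]\le2p(P\cap X_v)/\beta.\tag{2}$$

*Step 2: Jump.* If $s=t$, let $J$ be this single vertex. Otherwise, take the power of two $h$ with $\ell(M)\le h<2\ell(M)$, and let $\sigma=(h,\beta)\in\Sigma$. Since $p(M)\le q\beta$, we have $d_\sigma(s,t)\le w_\sigma(M)\le1/k$. So some cluster $S$ of scale $\sigma$ contains both $s$ and $t$. Let
$$J=(s,\ s_\sigma,\ r_S,\ t_\sigma,\ t).$$
This path has four edges and length $\ell(s)+\ell(t)+5+8k^2h$. As $\ell(M)\ge3$, this length is at most $(3+16k^2)\ell(M)\le20k^2\ell(M)$.

*Step 3: Recurse.* Deleting the vertices of $M$ from $P$ leaves a prefix $P_1$ and a suffix $P_2$. Each is either empty or joined to $M$ by one edge of $P$. They lie strictly before $x_1$ and strictly after $x_2$, so $p(P_1)\le\theta\le\beta$ and $p(P_2)\le\beta-\theta\le\beta$.

Reroute each nonempty $P_j$ by the induction hypothesis, replace $M$ by $J$, and keep the joining edges. Erasing loops from the resulting walk gives $P'$.

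*Analysis.* The path $P'$ has at most $2\cdot6(2^{i-1}-1)+4+2=6(2^i-1)$ edges. The other two parts of (a) hold for each of the disjoint pieces into which we split $P$, and therefore for $P$.

For (b), no port with $b>\beta$ is used. A port with $b=\beta$ can occur only in $J$, so (2) applies. A port with $b<\beta$ can occur only in the two recursive calls. Conditioned on $\theta$, it does so with probability at most
$$\frac{2p(P_1\cap X_v)}b+\frac{2p(P_2\cap X_v)}b\le\frac{2p(P\cap X_v)}b.\qquad∎$$

*Proof of Lemma 4.1.* Capacities in $G$ are at least $1$, so every path $P$ has $p(P)\le|p|\le4U\le q^L$. Apply Claim 4.3 with $i=L$ to each path $P$ of $F$, and spread the value $F_P$ according to the distribution of $P'$.

Part (a) gives the length and step bounds. It also shows that no element of $G$ gains load. By (b) and the feasibility of $F$, the load on a port $v_\sigma$ is at most
$$\frac2b\sum_PF_P\,p(P\cap X_v)=\frac2b\sum_{x\in X_v}p(x)F(x)\le\frac{2\deg_p(v)}b=A_\sigma(v).$$
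Every other new element carries at most the total value of $F$, which is at most $\sum_{v}u(v)\le U$. ∎

### 4.3 Backward Mapping: Proof of Lemma 4.2

We simulate each vertex $r_S$ by a random vertex of $G$, which the members of $S$ reach along $F^*$. For a cluster $S$ of scale $\sigma$, let $\nu_S$ be the distribution $\mu_\sigma(c_S,\cdot)$ conditioned on the set $\{z:d_\sigma(c_S,z)\le k\}$.

**Claim 4.4.** *If $v\in S$ and $\nu_S(z)>0$, then $d_\sigma(v,z)\le k+1$ and $\nu_S(z)\le2q^2\mu_\sigma(v,z)$.*

*Proof.* Write $c=c_S$, and recall that $d_\sigma(v,c)\le1$. The first bound is the triangle inequality.

The triangle inequality also shows that corresponding terms of $Z_\sigma(c)$ and $Z_\sigma(v)$ differ by a factor of at most $q$. Hence $\mu_\sigma(c,z)\le q^2\mu_\sigma(v,z)$. The vertices farther than $k$ from $c$ contribute at most $nq^{-k}=1$ to $Z_\sigma(c)$, while $c$ itself contributes $1$. So the conditioning at most doubles each probability. ∎

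*Proof of Lemma 4.2.* Draw $z_S\sim\nu_S$ for each cluster $S$. Map each vertex of $V$ to itself, each port $v_\sigma$ to $v$, and each $r_S$ to $z_S$. Transform each path $P'$ of $F'$ as follows.

- Keep its edges that belong to $G$.
- Drop each new edge whose two endpoints have the same image.
- Every remaining edge is a star edge $\{v_\sigma,r_S\}$ with $z_S\ne v$. Replace it by a random path $Q$ of commodity $(\sigma,v,z_S)$ in $F^*$, chosen in proportion to its value and traversed in the appropriate direction. This commodity has positive amount by Claim 4.4.

The result is a walk in $G$ between the endpoints of $P'$. Erase its loops to obtain a path $P$. Every edge of $P$, and hence every vertex of $P$, lies on $P'$ or on one of the paths $Q$. Spreading the value $F'_{P'}$ according to the distribution of $P$ gives a flow $F$ in $G$ with the same demand as $F'$.

*Length.* Each path $Q$ used at scale $\sigma=(h,b)$ is $w_\sigma$-shortest. By Claim 4.4,
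$$\ell(Q)\le2kh\,w_\sigma(Q)\le2k(k+1)h\le4k^2h.$$
The right side is the length of the star edge that $Q$ replaces. Thus $\ell(P)\le\ell(P')$.

*Congestion.* A path through the port $v_\sigma$ uses at most two star edges at that port. Since $F'$ is feasible, the star edges at $v_\sigma$ carry at most $2A_\sigma(v)$ units in total. By Claim 4.4, the expected amount redirected to commodity $(\sigma,v,z)$ is therefore at most
$$2A_\sigma(v)\cdot2q^2\mu_\sigma(v,z).$$
This is $4q^2$ times the amount of that commodity in $F^*$, and it is split among the same paths in the same proportions. Hence every $x\in X$ satisfies
$$F(x)\le F'(x)+4q^2F^*(x)\le(1+4q^2K)\,u(x).\qquad∎$$

## References

[AP90] Baruch Awerbuch and David Peleg. Sparse partitions. In *FOCS*, 1990.

[BHHT26] Greg Bodwin, Bernhard Haeupler, D Ellis Hershkowitz, and Zihan Tan. Simple length-constrained expander decompositions. In *SOSA*, 2026. arXiv:2510.10227.

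[Coh00] Edith Cohen. Polylog-time and near-linear work approximation scheme for undirected shortest paths. *Journal of the ACM*, 47(1), 2000.

[HHL+24] Bernhard Haeupler, D Ellis Hershkowitz, Jason Li, Antti Roeyskoe, and Thatchaphol Saranurak. Low-step multi-commodity flow emulators. In *STOC*, 2024. arXiv:2406.14384.

[HHZ21] Bernhard Haeupler, D Ellis Hershkowitz, and Goran Zuzic. Tree embeddings for hop-constrained network design. In *STOC*, 2021.

[HJL+25] Bernhard Haeupler, Yonggang Jiang, Yaowei Long, Thatchaphol Saranurak, and Shengzhe Wang. Parallel $(1+\epsilon)$-approximate multi-commodity mincost flow in almost optimal depth and work. arXiv:2510.20456, 2025.

[HLSW25] Bernhard Haeupler, Yaowei Long, Thatchaphol Saranurak, and Shengzhe Wang. Length-constrained directed expander decomposition and length-constrained vertex-capacitated flow shortcuts. In *ESA*, 2025. Numbering refers to arXiv:2503.23217.

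[HRG22] Bernhard Haeupler, Harald Räcke, and Mohsen Ghaffari. Hop-constrained expander decompositions, oblivious routing, and distributed universal optimality. In *STOC*, 2022.
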